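\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Knotted corks and log transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akbulut and Yasui proved that every cork of Mazur type has infinitely many embeddings into some closed $4$-manifold whose cork twists give mutually different smooth structures. We give a shorter proof, which uses no knot surgery, no stabilization theorem and no handle slides. We arrange that the cork twist creates a $(-1)$-sphere meeting a torus once. One explicit diffeomorphism then identifies log transforms of all multiplicities along this torus.
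\end{abstract}

\maketitle

\section{Introduction}

Two homeomorphic simply connected closed smooth $4$-manifolds always differ by a cork twist (Matveyev~\cite{M}, Curtis-Freedman-Hsiang-Stong~\cite{C}, Akbulut-Matveyev~\cite{AM2}). One would thus like to know how many smooth structures a single cork can account for. In~\cite{AY2}, Akbulut and Yasui located specific corks in blown up elliptic surfaces, and showed that they account for infinitely many. In~\cite{AY3} they replaced the elliptic surfaces with the manifolds supplied by the following theorem.

\begin{theorem}[Lisca-Mati\'c~\cite{LM}, Akbulut-Ozbagci~\cite{AO}]\label{th:embedding}
A simply connected compact Stein $4$-manifold embeds into a simply connected closed symplectic $4$-manifold with $b_2^+>1$.
\end{theorem}

(Simple connectivity of the closed manifold comes from the construction in~\cite{AO}, as observed in~\cite{AY3}. See also the simply connected caps of Etnyre-Min-Mukherjee~\cite{EMM}.) This led them to the main theorem of~\cite{AY3}, which we reprove here.

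\begin{theorem}[{\cite[Theorem 1.2]{AY3}}]\label{th:main}
For every cork $(C,\tau)$ of Mazur type, there are simply connected closed smooth $4$-manifolds $X_0,X_1,X_2,\dots$ such that:
\begin{itemize}
\item[(1)] Any two of them are homeomorphic, and no two are diffeomorphic;
\item[(2)] Each $X_n$ $(n\geq 1)$ is the cork twist of $X_0$ along some embedded copy of $(C,\tau)$.
\end{itemize}
Hence $(C,\tau)$ is a cork of $X_0$, and no two of these embeddings of $C$ into $X_0$ are isotopic.
\end{theorem}

The proofs in~\cite{AY2} and~\cite{AY3} go as follows: $(1)$ Place the cork and a cusp neighborhood disjointly in a closed symplectic $4$-manifold; $(2)$ Produce infinitely many smooth structures by knot surgery~\cite{FS2}; $(3)$ Show that the cork twist splits off $S^2\times S^2$ away from the cusp; $(4)$ Quote the theorem that one stabilization undoes every knot surgery. That theorem is due to Akbulut~\cite{A} and Auckly~\cite{Au}, and was reproved by Baykur-Sunukjian~\cite{BS}.

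We keep step $(1)$, and use log transforms in step $(2)$. Our new observation is that a single Stein $2$-handle, attached along a common meridian of the cork's dotted circle and the cusp, makes steps $(3)$ and $(4)$ unnecessary. After the cork twist, this handle gives a $(-1)$-sphere which meets the torus once. Log transforms of all multiplicities are then identified by the map~\eqref{eq:F} below (see Section~\ref{sec:log}). Apart from the standard facts on corks and Stein handlebodies recalled in Section~\ref{sec:cork}, we quote only Theorem~\ref{th:embedding}, Taubes' non-vanishing theorem, and the log transform formula, which takes the place of the knot surgery formula.

Two of the ingredients are borrowed. That a cork twist turns a $(-1)$-framed meridian of the dotted circle into an exceptional sphere is a familiar way of detecting corks (cf.\ \cite{AM1}, \cite{AY1}). The map~\eqref{eq:F} is a form of the fishtail twist (Gompf~\cite[Lemma 2.2]{G2}), in which the meridian of the torus plays the role of the vanishing cycle. Its best known instance is that a single log transform does not change the rational elliptic surface (cf.\ \cite[Section 8.3]{GS}). We prove what we need about this map from scratch.

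\section{Corks}\label{sec:cork}

This section fixes the definitions, which are those of~\cite{AY3}.

\begin{definition}
A \textit{cork} $(C,\tau)$ consists of a compact contractible Stein $4$-manifold $C$ and an involution $\tau$ of $\partial C$ which extends over $C$ as a homeomorphism, but not as a diffeomorphism. If $C$ is embedded in a $4$-manifold $X$, the \textit{cork twist} of $X$ is $(X-\operatorname{int}C)\cup_\tau C$. When this is not diffeomorphic to $X$, we say that $(C,\tau)$ is a cork of $X$.
\end{definition}

Twisting twice gives $X$ back. Since $\tau$ extends to a homeomorphism of $C$ (which is automatic by Freedman~\cite{F}), there is a homeomorphism from $X$ to its cork twist which is the identity outside $C$.

Recall Eliashberg's criterion (\cite{E}, \cite{G1}): a handlebody is Stein if it is given by a Legendrian diagram in standard form in which each $2$-handle has framing $tb-1$. In such a diagram a $1$-handle is drawn as a pair of balls, and the Thurston-Bennequin number $tb$ is the writhe minus the number of left cusps.

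\begin{definition}[\cite{AKa}, \cite{AY3}]\label{def:Mazur}
Let $K_1,K_2\subset S^3$ be unknots with linking number $\pm1$ which are interchanged by an isotopy of $S^3$. Let $C$ be the handlebody with $K_1$ dotted and $K_2$ $0$-framed, and let $C'$ be the one with the dot and the $0$ exchanged. The boundary of each is the $0$-surgery on $K_1\cup K_2$. The symmetry gives a diffeomorphism $C'\to C$, which restricts to an involution $\tau$ of $\partial C'=\partial C$. We say that $(C,\tau)$ is \textit{of Mazur type} if the diagram of $C$, with $K_1$ redrawn as a pair of balls, can be put in Legendrian standard form with $tb(K_2)\geq 1$.
\end{definition}

By adding zigzags we may assume $tb(K_2)=1$. By the definition of $\tau$, the cork twist replaces $C$ with $C'$. In a diagram, it exchanges the dot and the $0$.

\section{Log transforms}\label{sec:log}

Let $T$ be a torus in an oriented $4$-manifold $Y$ with a tubular neighborhood $\nu T=T\times D^2$. A \textit{log transform} along $T$ is a manifold
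\[
(Y-\operatorname{int}\nu T)\cup_\varphi (T^2\times D^2),
\]
where $\varphi:T^2\times\partial D^2\to\partial\nu T$ is a diffeomorphism. Write $\varphi_*[\mathrm{pt}\times\partial D^2]=\lambda+p\mu$, where $\mu$ is the meridian of $T$ and $\lambda\in H_1(T\times \mathrm{pt})$. Then $|p|$ is called the \textit{multiplicity} of $\varphi$.

\begin{proposition}\label{prop:key}
Suppose that a smoothly embedded sphere $\Sigma\subset Y$ of self-intersection $-1$ meets $T$ transversely in exactly one point. Then there are gluing maps $\varphi_p$ of multiplicity $p$ $(p\geq 0)$ whose log transforms $Y_{(p)}$ are all diffeomorphic.
\end{proposition}

\begin{proof}
Blow down $\Sigma$. We get a $4$-manifold $\overline Y$ containing a torus $\overline T$ of self-intersection $+1$. The pair $(Y,T)$ is recovered by blowing up a point $q\in\overline T$, an operation which takes place in an arbitrarily small ball $B$ around $q$.

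Choose a smooth degree one map $\chi:\mathbf R/\mathbf Z\to U(1)$ with $\chi(x)=1$ for $|x|\leq\frac14$, and put
\[
L=(\mathbf R/\mathbf Z\times\mathbf R\times\mathbf C)\big/\sim,\qquad (x,y+1,z)\sim(x,y,\chi(x)z).
\]
This is the plane bundle over the torus with clutching function $\chi$, so its Euler number is $\pm1$. Ignoring orientations, we can thus identify an open neighborhood of $\overline T$ with $L$, so that $\overline T=\{z=0\}$ and $q=[0,0,0]$. Take a smooth function $\rho$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and define
\begin{equation}\label{eq:F}
F[x,y,z]=[x,\;y+\rho(|z|),\;z].
\end{equation}
This formula respects $\sim$. It defines a compactly supported diffeomorphism of $L$, and hence a diffeomorphism of $\overline Y$. For $|z|\leq1$ we have
\begin{equation}\label{eq:rotation}
F[x,y,z]=[x,y+1,z]=[x,y,\chi(x)z].
\end{equation}
In particular $F$ is the identity on the neighborhood $U=\{|x|<\frac14,\ |z|<1\}$ of $q$. Take $B$ inside $U$ and disjoint from $\{y=\frac12\}$. Then $F$ extends by the identity over the blow up, and becomes a diffeomorphism of $Y$.

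By the uniqueness of tubular neighborhoods, we may assume that $\nu T$ agrees with $\{|z|\leq\varepsilon\}$ outside the blown up ball, for a small $\varepsilon>0$. By~\eqref{eq:rotation}, $F$ preserves $\nu T$, and it acts on the torus $\{y=\frac12,\ |z|=\varepsilon\}\subset\partial\nu T$ as a Dehn twist along the meridian. Let $\lambda\in H_1(T\times\mathrm{pt})$ be the class of the circle in this torus which runs once in the $x$-direction and has multiplicity $0$. With $\mu$ oriented by $\arg z$, we get
\[
F_*\mu=\mu,\qquad F_*\lambda=\lambda+\mu .
\]
Choose a gluing map $\varphi_0$ sending $[\mathrm{pt}\times\partial D^2]$ to the primitive class $\lambda$, and put $\varphi_p=F^p\circ\varphi_0$. Since $F^p_*\lambda=\lambda+p\mu$, the multiplicity of $\varphi_p$ is $p$. The map which is $F^p$ on $Y-\operatorname{int}\nu T$ and the identity on $T^2\times D^2$ is a diffeomorphism $Y_{(0)}\to Y_{(p)}$.
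\end{proof}

\section{Seiberg-Witten invariants}\label{sec:SW}

Here we state the gauge theory that we use. Let $Z$ be a simply connected closed oriented $4$-manifold with $b_2^+>1$. Its Seiberg-Witten invariant is a finite sum $\mathcal{SW}_Z=\sum SW_Z(K)\exp(K)$ over characteristic classes $K\in H_2(Z;\mathbf Z)$. The classes with $SW_Z(K)\neq0$ are the \textit{basic classes}. Their number $n(Z)$ is invariant under orientation preserving diffeomorphisms. If $Z$ is symplectic, then $n(Z)\geq1$ by Taubes~\cite{T}.

The \textit{cusp neighborhood} $N$ is the $4$-ball with a $2$-handle attached along the $0$-framed right-handed trefoil. It has a singular torus fibration over the disk. A regular fiber $T$ is the union of the core of the $2$-handle and a genus one Seifert surface pushed into the $4$-ball (cf.\ \cite[Chapter 8]{GS}). We trivialize $\nu T$ by the fibration.

\begin{theorem}[Fintushel-Stern~{\cite[Section 8]{FS1}}, Morgan-Mrowka-Szab\'o~\cite{MMS}; cf.\ {\cite[Section 2.1]{Y}}]\label{th:formula}
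Suppose that $Z$ contains $N$, and that $Z-T$ is simply connected. Let $Z_{(p)}$ be any log transform of multiplicity $p\geq1$ along $T$. Then the basic classes of $Z$ are orthogonal to $[T]$, and
\[
\mathcal{SW}_{Z_{(p)}}=\mathcal{SW}_Z\cdot\sum_{j=0}^{p-1}\exp\Bigl(\frac{p-1-2j}{p}\,[T]\Bigr).
\]
\end{theorem}

In this formula $[T]^\perp=H_2(Z-\operatorname{int}N;\mathbf Z)$ is regarded as a subgroup of $H_2(Z_{(p)};\mathbf Z)$, where $[T]$ is divisible by $p$.

\begin{corollary}\label{cor:count}
In the situation of Theorem~\ref{th:formula}, $n(Z_{(p)})=p\cdot n(Z)$.
\end{corollary}

\begin{proof}
It suffices to see that the terms of the product have distinct exponents. A coincidence means that $K-K'=\frac{2(j-j')}{p}[T]$ for basic classes $K,K'$ of $Z$ and $0\leq j,j'<p$. The meridian of $T$ is null-homologous in $Z-T$, so some $\sigma\in H_2(Z;\mathbf Z)$ has $\sigma\cdot[T]=1$. As $K$ and $K'$ are characteristic, $(K-K')\cdot\sigma=2(j-j')/p$ is an even integer. Hence $j=j'$ and $K=K'$.
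\end{proof}

\section{Infinitely many knotted corks}\label{sec:proof}

We now prove Theorem~\ref{th:main}. Fix a cork $(C,\tau)$ of Mazur type.

\begin{definition}
Let $\gamma\subset\partial C$ be a meridian of the dotted circle $K_1$, and let $m\subset\partial N$ be a meridian of the trefoil. Let $S$ be the boundary sum $C\natural N$ with a $2$-handle $h$ attached along the connected sum $\gamma\# m$ with framing $-1$. See Figure~\ref{fig:S}. After shrinking them slightly, we regard $C$ and $N$ as disjoint submanifolds of the interior of $S$.
\end{definition}

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[thick]
\draw (-1.8,2.0) to[out=0,in=180] (0,2.7) to[out=0,in=180] (1.8,2.0);
\draw (-1.8,1.2) to[out=0,in=180] (0,0.35) to[out=0,in=180] (1.8,1.2);
\draw (-1.8,2.0) to[out=0,in=180] (-0.6,1.3) to[out=0,in=180] (0.6,1.9) to[out=0,in=180] (1.8,1.2);
\draw (-1.8,1.2) to[out=0,in=180] (-0.6,1.9) to[out=0,in=180] (0.6,1.3) to[out=0,in=180] (1.8,2.0);
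\draw (-3.4,0.6) -- (3.4,0.6);
\draw (-3.4,-0.1) -- (3.4,-0.1);
\draw (-3.4,-0.8) -- (3.4,-0.8);
\draw[fill=white] (-1.2,-1.0) rectangle (1.2,0.1);
\draw[fill=white] (-3.4,-0.1) ellipse (0.45 and 1.1);
\draw[fill=white] (3.4,-0.1) ellipse (0.45 and 1.1);
\node at (0,-0.45) {$K_2$};
\node at (-2.1,-0.35) {$\vdots$};
\node at (2.1,-0.35) {$\vdots$};
\node at (1.2,2.6) {$0$};
\node at (2.4,0.85) {$-1$};
\node at (-2.4,0.85) {$\gamma\# m$};
\node at (2.1,-1.05) {$0$};
\end{tikzpicture}
\caption{Legendrian diagram of $S$ with smooth framings. At each crossing the strand of smaller slope is in front.}
\label{fig:S}
\end{center}
\end{figure}

\begin{proposition}\label{prop:S}
$(1)$ $S$ is a simply connected compact Stein $4$-manifold.

$(2)$ The cork twist of $S$ along $(C,\tau)$ contains a sphere $\Sigma$ of self-intersection $-1$ which meets the regular fiber $T\subset N$ transversely in exactly one point.
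\end{proposition}

\begin{proof}
$(1)$ Since $C$ and $N$ are simply connected, so is $S$. Start with the Legendrian diagram of $C$, in which $tb(K_2)=1$. The meridian $\gamma$ is a horizontal line joining the two balls, lying above $K_2$. Above this line draw the standard front of the right-handed trefoil, which has $tb=1$, and let its lowest arc dip just below the line. The two new crossings form a clasp, so the line now represents $\gamma\# m$. It has no cusps and no self-crossings, so it has $tb=0$. Thus each of the framings $0,0,-1$ equals $tb-1$.

$(2)$ The cork twist is $(C'\natural N)\cup h$, with $h$ attached along the same framed knot. In $C'$ the circle $K_1$ carries a $2$-handle, whose cocore is bounded by $\gamma$. In $N$ the meridian $m$ bounds the cocore of the $2$-handle, and this cocore meets $T$ transversely in one point. The boundary sum of the two cocores is a disk bounded by $\gamma\# m$, and it induces the framing $0$. Its union with the core of $h$ is the required sphere.
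\end{proof}

\begin{definition}
$(1)$ Let $Z$ be a simply connected closed symplectic $4$-manifold with $b_2^+>1$ containing $S$, as given by Theorem~\ref{th:embedding}. Let $Y$ be the cork twist of $Z$ along $(C,\tau)$.

$(2)$ Apply Proposition~\ref{prop:key} to $T,\Sigma\subset Y$ to get gluing maps $\varphi_p$ $(p\geq0)$. Let $Y_{(p)}$ and $Z_{(p)}$ be the log transforms of $Y$ and $Z$ along $T$ by the same map $\varphi_p$. Put $X_0=Y_{(0)}$.
\end{definition}

\begin{corollary}\label{cor:twist}
$(1)$ Every $Z_{(p)}$ is a cork twist of $X_0$ along a copy of $(C,\tau)$.

$(2)$ $X_0$ and $Z-T$ are simply connected.
\end{corollary}

\begin{proof}
$(1)$ Since $C$ is disjoint from $\nu T$, the manifolds $Z_{(p)}$ and $Y_{(p)}$ differ by the cork twist along $(C,\tau)$. By Proposition~\ref{prop:key}, $Y_{(p)}$ is diffeomorphic to $X_0$.

$(2)$ The pairs $(Z,T)$ and $(Y,T)$ are homeomorphic. So $Y$ is simply connected, and $\pi_1(Y-T)$ is normally generated by the meridian of $T$. This meridian bounds a disk in $\Sigma-T$. Hence $Y-T$ and $Z-T$ are simply connected. Since $\pi_1(T^2\times\partial D^2)\to\pi_1(T^2\times D^2)$ is onto, van Kampen's theorem shows that $X_0$ is simply connected as well.
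\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{cor:twist}, each $Z_{(p)}$ is a cork twist of the simply connected manifold $X_0$, and is therefore homeomorphic to it. By Taubes' theorem and Corollary~\ref{cor:count}, the numbers $n(Z_{(p)})=p\cdot n(Z)$ $(p\geq1)$ are all different. A given smooth manifold has at most two orientations, so it is diffeomorphic to at most two of these $Z_{(p)}$. We can thus choose $1\leq p_1<p_2<\cdots$ so that no two of $X_0,Z_{(p_1)},Z_{(p_2)},\dots$ are diffeomorphic. Put $X_n=Z_{(p_n)}$. This gives $(1)$ and $(2)$. The last claim follows because isotopic embeddings have diffeomorphic cork twists.
\end{proof}

\section{Further remarks}

We close with two comments on the proof.

\begin{remark}
The knotted embeddings are explicit. Let $\iota:C\to Y-\operatorname{int}\nu T\subset X_0$ be the inclusion of the reglued cork. Then $Z_{(p)}$ is the cork twist of $X_0$ along $F^{-p}\circ\iota$. So all the embeddings come from one of them by iterating a single diffeomorphism of the complement of a torus.
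\end{remark}

\begin{remark}
The Mazur type hypothesis was used only in Proposition~\ref{prop:S}, through two properties of the knot $\gamma\subset\partial C$: it is Legendrian with $tb=0$, and $\tau(\gamma)$ bounds a smooth disk in $C$. Theorem~\ref{th:main} holds for any cork having such a knot. Indeed, take $m$ to be a Legendrian meridian of the trefoil with $tb=-1$. The Legendrian connected sum $\gamma\# m$ has $tb=0+(-1)+1=0$, so $S$ is again Stein. The disk bounded by $\tau(\gamma)$ then replaces the cocore of the $2$-handle of $C'$.
\end{remark}

\end{document}
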